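\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\def\l{\lambda}
\def\g{\gamma}
\def\ka{\kappa}
\def\wt{\widetilde}
\def\ov{\overline}
\def\BC{{\mathbb C}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Discrete canonical system and block Jacobi matrices:
B\"acklund-Darboux transformation, Weyl functions, and deficiency indices}
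\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Short title.} Darboux transformation and deficiency indices

\begin{abstract}
All the Weyl functions and bound states of a discrete canonical system
obtained by the generalized B\"acklund-Darboux transformation are
described, and an exact formula for its deficiency indices is derived.
The only restriction is that the Hamiltonian stays non-negative, so the
parameter matrix $S_0$ may be indefinite. Partial indices of determinacy
are introduced, and the values to which a transformation with a given
inertia of $S_0$ can move them are characterized. In particular, a
self-adjoint block Jacobi matrix $L$ stays self-adjoint under all such
transformations of order $n$ if and only if $L^{n+1}$ is essentially
self-adjoint on the finite sequences.
\end{abstract}

\section{Introduction}

Consider the discrete canonical system (DCS) on the semiaxis
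\begin{equation}\label{1.1}
w(k,z)-w(k-1,z)=izJH_kw(k-1,z)\quad (k\geq 1),\qquad w(0,z)=I_m,
\end{equation}
where $m=2p$ and
\begin{equation}\label{1.2}
J=\begin{bmatrix}0&I_p\\ I_p&0\end{bmatrix},\qquad H_k\geq 0,\qquad H_kJH_k=0.
\end{equation}
Block Jacobi matrices correspond to the systems with $H_k+H_{k+1}>0$ for
all $k$ (see \cite{SaL2} and the Appendix). For a sequence
$y=\{y_k\}_{k\geq0}$ in $\BC^m$ and for $\l\in\BC$ put
\[
\|y\|^2=\sum_{k\geq0}y_k^*H_{k+1}y_k,\qquad
\cN_0(\l)=\{h\in\BC^m:\ \|w(\cdot,\l)h\|<\infty\}.
\]
The solutions with initial values in $\cN_0(\l)$ are the bound states, and
\[
n_\pm=\dim\cN_0(\pm i)-p
\]
are the deficiency indices. A $p\times p$ matrix function $\varphi$ in the
upper half-plane is a Weyl function if the columns of
$\col[I_p,\,-i\varphi(\l)]$ lie in $\cN_0(\l)$. Accordingly, we call the
$p$-dimensional subspaces of $\cN_0(\l)$ Weyl subspaces.

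The generalized B\"acklund-Darboux transformation (GBDT) of \eqref{1.1} was
constructed by A.L.~Sakhnovich \cite{Sa}; see \cite{SSR} for the method in
general. It depends on three matrices $A$, $S_0$, $\Pi_0$, and $A$ may have
any Jordan structure. Under the assumption $S_0>0$, Theorems 3.4 and 3.5 of
\cite{Sa} produce certain Weyl functions and bound states of the
transformed system. They do not say whether there are others, whether the
deficiency indices change, or what happens without the assumption $S_0>0$,
which excludes the removal of eigenvalues. We answer these questions for
every GBDT that keeps the Hamiltonian $\{H_k\}$ non-negative. The Toda
lattice, which is also treated in \cite{Sa}, is not considered here.

The closest earlier results are scalar. Gesztesy and Teschl \cite{GT1,GT2}
gave the spectral description of the double commutation, that is, of the
transformation that inserts or removes a real point mass. The limit circle
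case can be turned into the limit point case in this way
\cite{BC,KST}. Berg and Dur\'an \cite{BD1} defined the index of determinacy
of a determinate measure $\tau$ as the supremum of those $j$ for which
$(1+x^2)^j\tau$ is determinate. They showed that each new point mass lowers
a finite index by one, until the measure becomes indeterminate; see also
\cite{BD2,BD3,dRS}. A related index for the single commutation of scalar
Sturm-Liouville operators appears in \cite{PS}. Scalar measures of finite
index are discrete, and the theory makes use of the entire functions
vanishing on their supports. For $p>1$ the indices $n_\pm$ may be
intermediate and unequal \cite{Kr,Ko,Dy1,Dy2} (see \cite{BM} for further
references), and we are not aware of a counterpart of that theory. Our
dimension count is akin to the one used by Kauffman \cite{Ka} and Read
\cite{Re} for powers of differential expressions.

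We attach to a DCS its \emph{partial indices of determinacy}
$0\leq\nu_1\leq\dots\leq\nu_p\leq\infty$, of which exactly $\min(n_+,n_-)$
are zero. Let $\ka_+$ and $\ka_-$ be the numbers of the positive and
negative eigenvalues of $S_0$, and write $a_+=\max(a,0)$. Our main result,
Theorem \ref{Main}, states that GBDT preserves $n_+-n_-$ and the number $d$
of the finite partial indices, and that
\begin{equation}\label{1.3}
\sum_{l=1}^d(\nu_l-\wt\nu_l)_+\leq\ka_+,\qquad
\sum_{l=1}^d(\wt\nu_l-\nu_l)_+\leq\ka_- .
\end{equation}
Here and below a tilde marks the objects of the transformed system. Under a
definiteness condition, which holds for every block Jacobi matrix, each set
of indices allowed by \eqref{1.3} is attained.

Section 2 contains the formulas for GBDT, its inverse and compositions. The
Weyl functions, bound states and deficiency indices of the transformed
system are found in Section 3. The main theorem is proved in Section 4, and
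in the Appendix it is applied to block Jacobi matrices and their powers.

\section{Discrete canonical system: GBDT and its inverse}

We start with the construction from \cite{Sa}. The parameters of a GBDT of
order $n$ are $n\times n$ matrices $A$, $S_0=S_0^*$ and an $n\times m$
matrix $\Pi_0$ such that
\begin{equation}\label{2.1}
AS_0-S_0A^*=i\Pi_0J\Pi_0^*.
\end{equation}
Writing $\Phi_k=J\Pi_k^*$, set
\begin{equation}\label{2.2}
\Pi_k=\Pi_{k-1}-iA\Pi_{k-1}JH_k,\qquad S_k=S_{k-1}+\Phi_{k-1}^*H_k\Phi_{k-1}.
\end{equation}
If all $S_k$ are invertible, put $w_0(0)=I_m$ and
\begin{gather}
w_0(k)=\big(I_m-\Phi_kS_k^{-1}\Phi_k^*H_k
+JH_k\Phi_{k-1}S_{k-1}^{-1}\Phi_{k-1}^*J\big)w_0(k-1),\label{2.3}\\
w_A(k,z)=I_m+i\Phi_kS_k^{-1}(z-A)^{-1}\Pi_k,\qquad v(z)=w_A(0,z).\label{2.4}
\end{gather}

\begin{Tm}[{\cite[Theorem 2.1 and its proof]{Sa}}]\label{TmS}
Let $\det S_k\neq0$ for all $k\geq0$. Then
$AS_k-S_kA^*=i\Pi_kJ\Pi_k^*$, the matrices $w_0(k)$ are $J$-unitary, and
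$w_A(k,z)^{-1}=Jw_A(k,\ov z)^*J$. The matrices
\begin{equation}\label{2.5}
\wt H_k:=w_0(k)^*\big(H_k+H_k\Phi_{k-1}S_{k-1}^{-1}\Phi_{k-1}^*H_k\big)w_0(k)
=w_0(k)^*H_kw_0(k-1)
\end{equation}
satisfy $\wt H_kJ\wt H_k=0$, and the solution of \eqref{1.1} with $\wt H_k$
in place of $H_k$ is
\begin{equation}\label{2.6}
\wt w(k,z)=w_0(k)^{-1}w_A(k,z)w(k,z)v(z)^{-1}.
\end{equation}
\end{Tm}

Another $J$-unitary value of $w_0(0)$ would only change the basis in
$\BC^m$, which affects none of the dimensions considered below.

\begin{Dn}
A GBDT is \emph{admissible} if $\det S_k\neq0$ and $\wt H_{k+1}\geq0$ for
all $k\geq 0$. Its \emph{inertia} $(\ka_+,\ka_-)$ is the inertia of $S_0$.
A DCS is \emph{definite} if $H_k+H_{k+1}>0$ for infinitely many $k$.
\end{Dn}

Let $S$ be Hermitian and invertible. Comparing the two Schur complements in
$\left[\begin{smallmatrix}S&T^*\\ T&-I\end{smallmatrix}\right]$, we see that
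$S+T^*T$ and $I+TS^{-1}T^*$ are invertible simultaneously, and
\begin{equation}\label{2.7}
S+T^*T\ \text{has the inertia of}\ S\iff I+TS^{-1}T^*>0.
\end{equation}

\begin{La}\label{LaAdm}
Let all $S_k$ be invertible. The GBDT is admissible if and only if all
$S_k$ have the same inertia. An admissible GBDT preserves the inequality
$H_k+H_{k+1}>0$ for each $k$.
\end{La}
\begin{proof}
Take $S=S_{k-1}$ and $T=H_k^{1/2}\Phi_{k-1}$, so that $S_k=S+T^*T$. By
\eqref{2.5}, $\wt H_k$ is congruent to $H_k^{1/2}(I+TS^{-1}T^*)H_k^{1/2}$.
The middle factor is Hermitian, invertible and equal to the identity on
$\ker H_k$. Hence $\wt H_k\geq0$ if and only if this factor is positive,
and \eqref{2.7} applies. Next, \eqref{2.5} and its adjoint give
$\ker\wt H_k\cap\ker\wt H_{k+1}=w_0(k)^{-1}(\ker H_k\cap\ker H_{k+1})$.
\end{proof}

In particular, every GBDT with $S_0>0$ is admissible. From now on only
admissible transformations are considered.

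It is convenient to encode solutions by rational functions. Let $\cR$ be
the space of the rational $\BC^m$-valued functions of $z$, and let
$\cP\subset\cR$ consist of the polynomials. Denote by $\res$ the
coefficient of $z^{-1}$ in the expansion at infinity, and put
\[
y_k[r]=\res\big(w(k,z)r(z)\big)\qquad(r\in\cR).
\]
Matrix functions $r$ are treated column by column. We have $y[r]=0$ for
$r\in\cP$, and
\begin{equation}\label{2.8}
y_k[r]-y_{k-1}[r]=iJH_k\,y_{k-1}[zr],\qquad y_k\Big[\frac h{z-\l}\Big]=w(k,\l)h.
\end{equation}
Introduce the matrix functions
\[
\phi(z)=\Phi_0(z-A^*)^{-1},\qquad \wt\phi(z)=\Phi_0S_0^{-1}(z-A)^{-1}.
\]
Since $z\phi=\phi A^*+\Phi_0$, the sequences $y_k[\phi]$ and $\Phi_k$
satisfy the same recursion with the same initial value. By \eqref{2.1} we
also have $i\Pi_0\Phi_0=S_0(z-A^*)-(z-A)S_0$. Therefore
\begin{equation}\label{2.9}
y_k[\phi]=\Phi_k,\qquad v=I_m+i\wt\phi\,\Pi_0,\qquad v\phi=\wt\phi S_0 .
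\end{equation}
The proof of the next lemma uses the identity
\begin{equation}\label{2.10}
\Pi_kw(k,z)-\Pi_{k-1}w(k-1,z)=i(z-A)\Phi_{k-1}^*H_kw(k-1,z),
\end{equation}
which follows from \eqref{1.1}, \eqref{1.2} and \eqref{2.2}.

\begin{La}\label{LaN}
Let $r\in\cR$, $r(\infty)=0$ and $x_0\in\BC^n$. Put
\begin{equation}\label{2.11}
y=y[r],\qquad \wt y=\wt y[vr-\wt\phi x_0],\qquad
x_k=x_{k-1}+\Phi_{k-1}^*H_ky_{k-1}.
\end{equation}
Then
\begin{gather}
\wt y_k=w_0(k)^{-1}\big(y_k-\Phi_kS_k^{-1}x_k\big),\label{2.12}\\
\sum_{k<K}\wt y_k^{\,*}\wt H_{k+1}\wt y_k=\sum_{k<K}y_k^*H_{k+1}y_k
+x_0^*S_0^{-1}x_0-x_K^*S_K^{-1}x_K.\label{2.13}
\end{gather}
\end{La}
\begin{proof}
Let first $x_0=0$. By \eqref{2.10} and $r(\infty)=0$ we have
\[
x_k=-i\res\big((z-A)^{-1}\Pi_kw(k,z)r(z)\big),
\]
so \eqref{2.12} follows from \eqref{2.4} and \eqref{2.6}. Apply this to
$r=\phi S_0^{-1}f$, for which $x_k=(S_k-S_0)S_0^{-1}f$. In view of
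\eqref{2.9} we get
\begin{equation}\label{2.14}
\wt\Phi_k:=\wt y_k[\wt\phi\,]=w_0(k)^{-1}\Phi_kS_k^{-1}.
\end{equation}
By linearity, \eqref{2.12} holds for every $x_0$.

Fix $k$ and write $H=H_k$, $\Phi=\Phi_{k-1}$, $\xi=S_{k-1}^{-1}x_{k-1}$ and
$e=y_{k-1}-\Phi\xi$. As $H\Phi_k=H\Phi$, formulas \eqref{2.3}, \eqref{2.5}
and \eqref{2.12} give
\[
\wt y_{k-1}^{\,*}\wt H_k\wt y_{k-1}=e^*(H-H\Phi S_k^{-1}\Phi^*H)e .
\]
On the other hand, $y_{k-1}=e+\Phi\xi$ and $x_k=S_k\xi+\Phi^*He$.
Expanding, we find that
$y_{k-1}^*Hy_{k-1}+x_{k-1}^*S_{k-1}^{-1}x_{k-1}-x_k^*S_k^{-1}x_k$ equals the
same expression. Summation yields \eqref{2.13}.
\end{proof}

Identity \eqref{2.13} extends the norm relations of the double commutation
\cite{GT1} and of the proof of \cite[Theorem 3.5]{Sa}. For $r=0$ it reads
\begin{equation}\label{2.15}
\sum_{k<K}\wt\Phi_k^*\wt H_{k+1}\wt\Phi_k=S_0^{-1}-S_K^{-1}.
\end{equation}
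The next proposition rests on the standard inversion and product formulas
for transfer matrix functions \cite{SaL1}.

\begin{Pn}\label{PnInv}
{\rm (a)} The matrices $A^*$, $-S_0^{-1}$, $S_0^{-1}\Pi_0$ determine an
admissible GBDT of the transformed system, with the inertia
$(\ka_-,\ka_+)$, which restores the initial system. For this GBDT the
functions $v,\phi,\wt\phi$ are replaced by $v^{-1},\wt\phi,-\phi$.

{\rm (b)} A composition of two admissible GBDTs is an admissible GBDT, and
the inertias add up.
\end{Pn}
\begin{proof}
(a) Multiplying \eqref{2.1} by $S_0^{-1}$ on both sides, we get the
identity for the new matrices. The last statement is checked by
substitution, since
\[
w_A(k,z)^{-1}=I_m-i\Phi_k(z-A^*)^{-1}S_k^{-1}\Pi_k .
\]
By \eqref{2.9}, \eqref{2.14} and \eqref{2.15}, the new GBDT has
$\wt\Phi_k$, $S_k^{-1}\Pi_kw_0(k)$ and $-S_k^{-1}$ in place of $\Phi_k$,
$\Pi_k$ and $S_k$. So it is admissible by Lemma \ref{LaAdm}, and its matrix
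\eqref{2.4} is $w_0(k)^{-1}w_A(k,z)^{-1}w_0(k)$. By \eqref{2.6}, the twice
transformed solution equals $w(k,z)$ up to a left factor that does not
depend on $z$. Both solutions equal $I_m$ at $z=0$, so they coincide.

(b) Mark the data of the two steps by the superscripts $(1)$ and $(2)$, and
put $S_0=\diag\{S_0^{(1)},S_0^{(2)}\}$, $\Pi_0=\col[\Pi_0^{(1)},\Pi_0^{(2)}]$,
\[
A=\begin{bmatrix}A^{(1)}&0\\
i\Pi_0^{(2)}\Phi_0^{(1)}(S_0^{(1)})^{-1}&A^{(2)}\end{bmatrix}.
\]
Then \eqref{2.1} holds, and inversion of the triangular matrix $z-A$ gives
$v=v^{(2)}v^{(1)}$ and $\phi=[\phi^{(1)},\ (v^{(1)})^{-1}\phi^{(2)}]$. Thus
$\Phi_k=[\Phi_k^{(1)},Y_k]$, where $Y_k=y_k[(v^{(1)})^{-1}\phi^{(2)}]$. Set
\[
X_k=\sum_{l<k}(\Phi^{(1)}_l)^*H_{l+1}Y_l,\qquad
T_k=\begin{bmatrix}I&-(S_k^{(1)})^{-1}X_k\\0&I\end{bmatrix}.
\]
Lemma \ref{LaN} for the first step, with \eqref{2.13} polarized, yields
\[
\Phi_kT_k=[\Phi_k^{(1)},\ w_0^{(1)}(k)\Phi_k^{(2)}],\qquad
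T_k^*S_kT_k=\diag\{S_k^{(1)},S_k^{(2)}\}.
\]
Hence the new triple is admissible and has the required inertia.

Now let $r(\infty)=0$ and $x_0=0$. The same lemma gives
$T_k^*x_k=\col[x_k^{(1)},x_k^{(2)}]$, where $x^{(1)}$ is built from $r$ and
$x^{(2)}$ from $v^{(1)}r$. Using \eqref{2.12} three times, we obtain
\[
w_0(k)\wt y_k[vr]=w_0^{(1)}(k)w_0^{(2)}(k)\,\widehat y_k[vr],
\]
where the hat refers to the twice transformed system. The choice $vr=h/z$
shows that $w_0(k)=w_0^{(1)}(k)w_0^{(2)}(k)$. The choice $vr=h/(z-\l)$ then
shows that $\wt w(k,\l)=\widehat w(k,\l)$.
\end{proof}

\section{Weyl functions, bound states, and deficiency indices}

Introduce the increasing sequences of linear spaces
\begin{gather*}
\cB_0=\{r\in\cR:\ \|y[r]\|<\infty\},\qquad \cB_{j+1}=\cB_j+z\cB_j,\\
\cN_j(\l)=\{h\in\BC^m:\ h/(z-\l)\in\cB_j\}\qquad(j\geq0).
\end{gather*}
For $j=0$ this agrees with the definition in the Introduction. With a GBDT
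we associate
\[
\cV=\cP+\phi\,\BC^n,\qquad \wt\cV=\cP+\wt\phi\,\BC^n,\qquad
\cK=\{g\in\BC^n:\ \|\Phi g\|<\infty\}.
\]
The spaces $\cV$ and $\wt\cV$ are invariant under multiplication by $z$. By
\eqref{2.2}, $\cK$ consists of those $g$ for which the non-decreasing
sequence $g^*S_kg$ is bounded. Hence the Hermitian form
$s(g,f)=\lim_k g^*S_kf$ is defined on $\cK$. Norms of the sequences with a
tilde are taken with respect to $\wt H_k$.

\begin{Tm}\label{TmB}
For every admissible GBDT the following statements hold.

{\rm (a)} We have $v\cV=\wt\cV$ and
\begin{gather}
v(\cB_j+\cV)=\wt\cB_j+\wt\cV\qquad(j\geq0),\label{3.1}\\
\dim\cV/(\cV\cap\cB_0)\leq\ka_+,\qquad
\dim\wt\cV/(\wt\cV\cap\wt\cB_0)\leq\ka_-.\label{3.2}
\end{gather}

{\rm (b)} In the notation \eqref{2.11}, $\|\wt y\|<\infty$ if and only if
there is $f\in\BC^n$ such that
\begin{equation}\label{3.3}
\|y+\Phi f\|<\infty,\qquad \lim_{k\to\infty}g^*(x_k+S_kf)=0\quad\text{for all }g\in\cK.
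\end{equation}
When $S_0>0$, the second condition may be omitted.
\end{Tm}
\begin{proof}
\emph{Step 1.} Let $N_K$ be the negative spectral subspace of $S_K$. It has
dimension $\ka_-$, and $S_k\leq S_K<0$ on $N_K$ for $k\leq K$. Let $N$ be a
limit point of $\{N_K\}$ in the Grassmannian. Then $\dim N=\ka_-$ and all
$S_k$ are non-positive on $N$. Thus $N\subseteq\cK$ and $s\leq0$ on $N$.
Since $\phi\cK\subseteq\cB_0$, the first inequality in \eqref{3.2} follows.
The second follows from the first by Proposition \ref{PnInv}(a).

\emph{Step 2: sufficiency in} (b). By \eqref{2.9}, the substitution
\begin{equation}\label{3.4}
(r,x_0)\mapsto(r+\phi f,\ x_0+S_0f)
\end{equation}
leaves $\wt y$ unchanged and turns $y_k$, $x_k$ into $y_k+\Phi_kf$,
$x_k+S_kf$. So we may assume that \eqref{3.3} holds with $f=0$. Put
\[
\varepsilon_K=\sum_{k\geq K}y_k^*H_{k+1}y_k,\qquad
M_K=\begin{bmatrix}S_K&x_K\\ x_K^*&-\varepsilon_K\end{bmatrix}.
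\]
For $g\in N$ we have $g^*x_K=-\sum_{k\geq K}g^*\Phi_k^*H_{k+1}y_k$.
Therefore the quadratic form of $M_K$ on the vector $\col[g,t]$, where
$g\in N$ and $t\in\BC$, equals
\[
s(g,g)-\sum_{k\geq K}(\Phi_kg+ty_k)^*H_{k+1}(\Phi_kg+ty_k)\leq0 .
\]
Thus $M_K$ has at most $(n+1)-(\ka_-+1)=\ka_+$ positive eigenvalues. Its
block $S_K$ already has $\ka_+$ of them, so the Schur complement
$-\varepsilon_K-x_K^*S_K^{-1}x_K$ is non-positive. Now \eqref{2.13} gives
$\|\wt y\|^2\leq\|y\|^2+x_0^*S_0^{-1}x_0<\infty$.

\emph{Step 3: proof of} (a). Formulas \eqref{2.9} show that
$v\cV\subseteq\wt\cV$. Let $r\in\cB_0$ and $r(\infty)=0$. For $g\in\cK$ the
sequence $g^*(x_k-x_0)$ converges by the Cauchy-Schwarz inequality. Hence
$x_0$ can be chosen so that $g^*x_k\to0$ for all $g\in\cK$, and Step 2
gives $vr-\wt\phi x_0\in\wt\cB_0$. Thus
$v(\cB_0+\cV)\subseteq\wt\cB_0+\wt\cV$. Both opposite inclusions follow
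from Proposition \ref{PnInv}(a). Finally,
$\cB_j+\cV=\sum_{l\leq j}z^l(\cB_0+\cV)$, which proves \eqref{3.1} for all
$j$. If $S_0>0$, then $\wt\cV\subseteq\wt\cB_0$ by \eqref{3.2}. So
$\wt\cB_0=v(\cB_0+\cV)$, which is the last statement of (b).

\emph{Step 4: necessity in} (b). Let $\|\wt y\|<\infty$. By \eqref{3.1} we
have $r\in\cB_0+\cV$, so after a substitution \eqref{3.4} we may assume
$\|y\|<\infty$. Choose $x\in\BC^n$ such that $g^*x=\lim g^*x_k$ for
$g\in\cK$. Step 2 with the initial value $x_0-x$ shows that
$\|\wt y+\wt\Phi x\|<\infty$, and hence $\|\wt\Phi x\|<\infty$. By
\eqref{2.15} there is $c>0$ such that $x^*S_k^{-1}x>-c$ for all $k$. By
\eqref{2.7}, each $S_k+c^{-1}xx^*$ has the inertia $(\ka_+,\ka_-)$. The
argument of Step 1 now provides a subspace $N'\subseteq\cK$ of dimension
$\ka_-$ on which
\[
s(g,g)+c^{-1}|g^*x|^2\leq0 .
\]
Let $g_0$ belong to the kernel of the form $s$. Then $s$, and hence $S_0$,
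is non-positive on $N'+\BC g_0$. This forces $g_0\in N'$, and so
$g_0^*x=0$. Thus the functional $g\mapsto g^*x$ vanishes on the kernel of
$s$, and there is $f\in\cK$ with $g^*x=-s(g,f)$ on $\cK$. This $f$
satisfies \eqref{3.3}.
\end{proof}

Since $v(\infty)=I_m$, every solution $\wt w(\cdot,\l)\wt h$, for any
$\l\in\BC$, has the form \eqref{2.11} with $r=v^{-1}\wt h/(z-\l)$ and
$x_0=0$. So Theorem \ref{TmB}(b) describes all the bound states and all the
Weyl functions of the transformed system in terms of the initial one.

To count them we need some facts about a single DCS, which are obtained by
Weyl's classical truncation argument. For a subspace $E\subseteq\BC^m$, let
$E^{[\perp]}$ be its $J$-orthogonal complement.

\begin{La}\label{LaW}
Let $\l$ be non-real, and let $\epsilon$ be the sign of $\im\l$.

{\rm (a)} There is a $p$-dimensional subspace $\cL(\l)$ such that
$\cN_0(\ov\l)^{[\perp]}\subseteq\cL(\l)\subseteq\cN_0(\l)$, and for
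$h\in\cL(\l)$ the vectors $y_k=w(k,\l)h$ satisfy
\begin{equation}\label{3.5}
\epsilon\,y_k^*Jy_k\geq0\qquad(k\geq0).
\end{equation}

{\rm (b)} If the DCS is definite, $h\neq0$ and $y_k=w(k,\l)h$ satisfies
\eqref{3.5}, then all the inequalities \eqref{3.5} are strict.

{\rm (c)} $\cB_{j+1}=(z-\l)\cB_j+\cP$ for all $j\geq0$.
\end{La}
\begin{proof}
We take $\epsilon=1$; in the other case the sign of the form $y^*Jy$ is
reversed throughout. By \eqref{1.2}, each solution of
\begin{equation}\label{3.6}
y_k-y_{k-1}=iJH_k(\l y_{k-1}+u_{k-1})
\end{equation}
satisfies
\begin{equation}\label{3.7}
y_K^*Jy_K=y_0^*Jy_0-2\sum_{k<K}\Big(\im\l\cdot y_k^*H_{k+1}y_k+\im\,(y_k^*H_{k+1}u_k)\Big).
\end{equation}

(a) Use \eqref{3.7} with $u=0$. On the subspace $w(K,\l)^{-1}\ker(J-I_m)$
the inequalities \eqref{3.5} hold for $k\leq K$. Let $\cL(\l)$ be a limit
point of these subspaces. Then \eqref{3.5} holds for all $k$, and
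\eqref{3.7} gives $\cL(\l)\subseteq\cN_0(\l)$.

Since $w(k,\ov\l)^*Jw(k,\l)=J$, the subspace $w(k,\ov\l)\cL(\l)^{[\perp]}$
is $J$-orthogonal to the maximal $J$-non-negative subspace
$w(k,\l)\cL(\l)$. Hence it is $J$-non-positive for every $k$. By
\eqref{3.7} at $\ov\l$ we get $\cL(\l)^{[\perp]}\subseteq\cN_0(\ov\l)$. It
remains to pass to the complements.

(b) If $y_K^*Jy_K=0$, then \eqref{3.5} and \eqref{3.7} give $H_{k+1}y_k=0$
for $k\geq K$. So $y_k=y_K$ for these $k$, and $y_K\in\ker H_l$ for all
$l>K$. By definiteness $y_K=0$, that is, $h=0$.

(c) Let $r\in\cB_0$ and $u=y[r]$. Consider \eqref{3.6} with the boundary
conditions $Jy_0=-y_0$ and $Jy_K=y_K$. Writing $\|\cdot\|_K$ for the
seminorm with the summation over $k<K$, we get from \eqref{3.7}
\[
|y_K|^2+|y_0|^2+2\im\l\,\|y\|_K^2\leq2\|y\|_K\|u\| .
\]
Thus the homogeneous problem has only the zero solution, and so the problem
is solvable. Moreover, $|y_0|$ and $\|y\|_K$ are bounded uniformly in $K$.
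Along a subsequence we obtain a solution of \eqref{3.6} with
$\|y\|<\infty$.

By \eqref{2.8}, every solution of \eqref{3.6} equals $y[(r+h)/(z-\l)]$ for
some $h\in\BC^m$. Hence $\cB_0\subseteq(z-\l)\cB_0+\cP$. Multiplying by
$z^l$ and summing over $l\leq j$, we get $\cB_j\subseteq(z-\l)\cB_j+\cP$.
Since $\cB_{j+1}=\cB_j+(z-\l)\cB_j$, the statement follows.
\end{proof}

Let now $\cV$ be any linear space such that $\cP\subseteq\cV\subset\cR$,
$z\cV\subseteq\cV$ and $\dim\cV/\cP<\infty$. Put
\begin{gather*}
\g_j(\cV)=\dim(\cV\cap\cB_j)/(\cV\cap\cB_{j-1}),\\
e_j(\cV,\l)=\dim\{r\in\cB_j+\cV:\ (z-\l)r\in\cV\}/\cV .
\end{gather*}

\begin{La}\label{LaC}
For $j\geq0$ and $\l\in\BC$ we have
$e_j(\cV,\l)\leq\dim\cN_j(\l)+\g_{j+1}(\cV)$, with equality if $\l$ is
non-real.
\end{La}
\begin{proof}
Let $\cW=\{r\in\cB_j:\ (z-\l)r\in\cV\}$. Then
$e_j(\cV,\l)=\dim\cW/(\cV\cap\cB_j)$. Multiplication by $z-\l$ maps
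$\cW/\cP$ into $(\cV\cap\cB_{j+1})/\cP$, and the kernel is isomorphic to
$\cN_j(\l)$. For non-real $\l$ this map is onto by Lemma \ref{LaW}(c). So
\begin{equation}\label{3.8}
\dim\cW/\cP=\dim\cN_j(\l)+\dim(\cV\cap\cB_{j+1})/\cP
\end{equation}
for non-real $\l$, and the left-hand side does not exceed the right-hand
side for real $\l$. Subtract $\dim(\cV\cap\cB_j)/\cP$.
\end{proof}

Return to the spaces $\cV$ and $\wt\cV$ of a GBDT. Write $\g_j=\g_j(\cV)$,
and define $\wt\g_j$ in the same way by $\wt\cV$ and $\wt\cB_j$. Thus
$\g_1$ is the dimension of $\{f:\phi f\in\cB_1\}/\cK$. By \eqref{3.2},
\begin{equation}\label{3.9}
\sum_{j\geq1}\g_j\leq\ka_+,\qquad\sum_{j\geq1}\wt\g_j\leq\ka_-.
\end{equation}
Put also
\[
\cM(\l)=\{h\in\BC^m:\ \|w(\cdot,\l)h+\Phi f\|<\infty\ \text{for some }f\in\BC^n\}.
\]

\begin{Tm}\label{TmD}
Let the GBDT be admissible.

{\rm (a)} For all non-real $\l$ and all $j\geq0$,
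\begin{equation}\label{3.10}
\dim\wt\cN_j(\l)-\dim\cN_j(\l)=\g_{j+1}-\wt\g_{j+1}.
\end{equation}
In particular, $\wt n_\pm=n_\pm+\g_1-\wt\g_1$.

{\rm (b)} Let $\l$ be an eigenvalue of neither $A$ nor $A^*$. If $S_0>0$,
then $\wt\cN_0(\l)=v(\l)\cM(\l)$. This space contains $v(\l)\cN_0(\l)$ with
codimension at most $\g_1$, and exactly $\g_1$ for non-real $\l$. If $S_0$
has any inertia and $\g_1=\wt\g_1=0$, then
$\wt\cN_0(\l)=v(\l)\cN_0(\l)$.
\end{Tm}
\begin{proof}
(a) Multiplication by $v$ is a bijection of $\cR$ that commutes with $z$.
By Theorem \ref{TmB}(a), the number $e_j(\cV,\l)$ for the initial system
equals $e_j(\wt\cV,\l)$ for the transformed one. Apply Lemma \ref{LaC} to
both.

(b) Define $\wt\cM(\l)$ like $\cM(\l)$, using $\wt w$ and $\wt\Phi$. The
resolvent identity gives
\[
\frac{v(z)-v(\l)}{z-\l}\,h=-i\wt\phi(z)(\l-A)^{-1}\Pi_0h\in\wt\cV,
\]
so $\wt\cM(\l)=v(\l)\cM(\l)$ by \eqref{3.1}. Multiplication by $z-\l$ is
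bijective on $\cV/\cP$, and hence
\begin{equation}\label{3.11}
\{r\in\cR:\ (z-\l)r\in\cV\}=\cV\dotplus\{h/(z-\l):\ h\in\BC^m\}.
\end{equation}
Therefore $\dim\cM(\l)=e_0(\cV,\l)$. By Lemma \ref{LaC}, the codimension of
$\cN_0(\l)$ in $\cM(\l)$ is at most $\g_1$, and it equals $\g_1$ for
non-real $\l$. The same holds with tildes. Since $S_0>0$ implies
$\wt\g_1=0$, both statements follow.
\end{proof}

\begin{Rk}
The linear fractional transformation of the Weyl functions in
\cite[Theorem 3.4]{Sa} is the action of $v(\l)$ on the Weyl subspaces. For
$S_0>0$ it produces all the Weyl subspaces of the transformed system if and
only if $\g_1=0$. Theorem 3.5 of \cite{Sa} corresponds to the inclusion
$\wt\cV\subseteq\wt\cB_0$, that is, to the case $\ka_-=0$ of \eqref{3.2}.
\end{Rk}

\section{Partial indices of determinacy}

Let $\l\neq\mu$ be non-real, and put $\cV_\mu=\cP+\BC^m/(z-\mu)$. For
$\cV=\cV_\mu$ the space $\cW$ in \eqref{3.8} is
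$(\cV_\l+\cV_\mu)\cap\cB_j$, which is symmetric in $\l$ and $\mu$. Hence
\[
\dim\cN_j(\l)+\dim\cN_{j+1}(\mu)=\dim\cN_j(\mu)+\dim\cN_{j+1}(\l).
\]
So the increments of $\dim\cN_j(\l)$ in $j$ are the same at all non-real
points of both half-planes. In other words,
\begin{equation}\label{4.1}
\dim\cN_j(\l)=\dim\cN_0(\l)+d_j-d_0,\qquad d_j:=\min_\pm\dim\cN_j(\pm i)-p .
\end{equation}
By Lemma \ref{LaW}(a) we have $0\leq d_0\leq d_1\leq\dots\leq p$, and
$d_0=\min(n_+,n_-)$.

\begin{Dn}
The \emph{partial indices of determinacy} of a DCS are
\[
\nu_l=\inf\{j\geq0:\ d_j\geq l\}\in\{0,1,\dots,\infty\}\qquad(1\leq l\leq p).
\]
The number of the finite ones is denoted by $d$.
\end{Dn}

Thus $d_j$ is the number of the partial indices not exceeding $j$, and
$d=\lim d_j$.

\begin{Tm}\label{Main}
Let a DCS \eqref{1.1}, \eqref{1.2} and integers $\ka_\pm\geq0$ with
$\ka_++\ka_->0$ be given.

{\rm (a)} For every admissible GBDT with the inertia $(\ka_+,\ka_-)$ we
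have $\wt n_+-\wt n_-=n_+-n_-$, $\wt d=d$, and
\begin{equation}\label{4.2}
\sum_{l=1}^d(\nu_l-\wt\nu_l)_+\leq\ka_+,\qquad
\sum_{l=1}^d(\wt\nu_l-\nu_l)_+\leq\ka_- .
\end{equation}

{\rm (b)} Suppose that the DCS is definite or that $\ka_-=0$. Then any
integers $0\leq\wt\nu_1\leq\dots\leq\wt\nu_d$ satisfying \eqref{4.2} are
the finite partial indices of the system obtained by some admissible GBDT
with the inertia $(\ka_+,\ka_-)$.
\end{Tm}

\begin{proof}[Proof of Theorem \ref{Main}{\rm (a)}]
By \eqref{3.10}, the difference $n_+-n_-$ is preserved and
\begin{equation}\label{4.3}
\wt d_j-d_j=\g_{j+1}-\wt\g_{j+1}.
\end{equation}
By \eqref{3.9} this vanishes for large $j$, so $\wt d=d$. The inequalities
$d_j<l\leq\wt d_j$ are equivalent to $\wt\nu_l\leq j<\nu_l$. Counting such
pairs $(j,l)$ in two ways, we get
\[
\sum_{l=1}^d(\nu_l-\wt\nu_l)_+=\sum_{j\geq0}(\wt d_j-d_j)_+
\leq\sum_{j\geq1}\g_j\leq\ka_+ .
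\]
The second inequality in \eqref{4.2} is obtained in the same way.
\end{proof}

For the converse we use transformations of order one. For $h\in\BC^m$ with
$h^*Jh\neq0$, take
\begin{equation}\label{4.4}
A=-i,\qquad \Pi_0=h^*J,\qquad S_0=-\tfrac12h^*Jh .
\end{equation}
Identity \eqref{2.1} holds, and in view of \eqref{3.7}
\begin{equation}\label{4.5}
\phi=\frac h{z-i},\quad \wt\phi=\frac{S_0^{-1}h}{z+i},\quad
\Phi_k=w(k,i)h,\quad S_k=-\tfrac12\Phi_k^*J\Phi_k .
\end{equation}

\begin{La}\label{LaDown}
If some partial index equals $j$, where $1\leq j<\infty$, then a GBDT with
the inertia $(1,0)$ replaces it by $j-1$ and leaves the other indices
unchanged.
\end{La}
\begin{proof}
By \eqref{4.1}, $\cN_j(i)\neq\cN_{j-1}(i)$. By Lemma \ref{LaW}(a),
$\BC^m=\cL(i)\dotplus\ker(J+I_m)$ and $\cL(i)\subseteq\cN_{j-1}(i)$. Hence
there is $h\in\cN_j(i)\setminus\cN_{j-1}(i)$ with $Jh=-h$. For this $h$,
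formula \eqref{4.4} gives $S_0>0$, and $\phi\in\cB_j\setminus\cB_{j-1}$.
Thus $\g_j=1$, and by \eqref{3.9} all the other $\g_l$ and all $\wt\g_l$
vanish. By \eqref{4.3}, $d_{j-1}$ increases by one and the other $d_l$ do
not change.
\end{proof}

\begin{La}\label{LaUp}
If the DCS is definite and some partial index equals $j$, where
$0\leq j<\infty$, then an admissible GBDT with the inertia $(0,1)$ replaces
it by $j+1$ and leaves the other indices unchanged.
\end{La}
\begin{proof}
Put $Z_l=\cN_l(-i)^{[\perp]}$. By Lemma \ref{LaW}(a),
$\cL(i)\supseteq Z_0\supseteq Z_1\supseteq\dots$

\emph{Choice of $h$.} If $j\geq1$, then $Z_{j-1}\neq Z_j$ by \eqref{4.1},
and we take $h\in Z_{j-1}\setminus Z_j$.

If $j=0$, then $n_\pm\geq1$. On $\cN_0(i)$ consider the Hermitian form
\[
b(h)=\lim_{k\to\infty}\big(w(k,i)h\big)^*Jw(k,i)h=h^*Jh-2\|w(\cdot,i)h\|^2 .
\]
Since $\dim\cN_0(i)>p$, there is a nonzero $h_-\in\cN_0(i)$ with
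$Jh_-=-h_-$, and $b(h_-)<0$. Since $\dim Z_0=p-n_-<p$, there is
$h_+\in\cL(i)\setminus Z_0$, and $b(h_+)\geq0$. If $b(h_+)=0$, take
$h=h_+$. Otherwise $b(h_++th_-)$ vanishes for two real values of $t$. The
two corresponding vectors cannot both lie in $Z_0$, because
$h_-\notin\cL(i)$. In either case we get $h\in\cN_0(i)\setminus Z_0$ with
$b(h)=0$.

For every $j$ the chosen vector is nonzero and satisfies \eqref{3.5} at
$\l=i$. By Lemma \ref{LaW}(b) and \eqref{4.5}, all $S_k$ are negative. So
\eqref{4.4} is an admissible GBDT with the inertia $(0,1)$, and
$\cV\subseteq\cB_0$ by \eqref{3.2}.

\emph{Position of $\wt\phi$.} We claim that for $l\geq0$
\begin{equation}\label{4.6}
\wt\phi\in\wt\cB_{l+1}\iff h\notin Z_l .
\end{equation}
We shall use the relations $(z+i)\wt\cV\subseteq\cP$ and
$vh'=h'+i(h^*Jh')\wt\phi$ for $h'\in\BC^m$.

Let $h'\in\cN_l(-i)$ and $h^*Jh'\neq0$. By \eqref{3.1},
$vh'/(z+i)\in\wt\cB_l+\wt\cV$. Hence $vh'\in\wt\cB_{l+1}$, and so
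$\wt\phi\in\wt\cB_{l+1}$.

Conversely, let $\wt\phi\in\wt\cB_{l+1}$. By Lemma \ref{LaW}(c),
$\wt\phi-(z+i)\rho\in\cP$ for some $\rho\in\wt\cB_l$. By Theorem
\ref{TmB}(a), the function $r=v^{-1}\rho$ lies in $\cB_l+\cV=\cB_l$, and
$(z+i)r\in\cV$. As $A^*=i$, formula \eqref{3.11} is valid for $\l=-i$. It
gives $r=h'/(z+i)+r_1$, where $r_1\in\cV$ and hence $h'\in\cN_l(-i)$. Then,
modulo $\cP$,
\[
\wt\phi\equiv(z+i)vr\equiv vh'\equiv i(h^*Jh')\wt\phi .
\]
Thus $h^*Jh'\neq0$, and \eqref{4.6} is proved.

By \eqref{4.6} we have $\wt\phi\in\wt\cB_{j+1}$, and
$\wt\phi\notin\wt\cB_j$ if $j\geq1$. If $j=0$, then $S_k$ increases to
zero, and $\wt\phi\notin\wt\cB_0$ by \eqref{2.15}. So $\wt\g_{j+1}=1$,
whereas the other $\wt\g_l$ and all $\g_l$ vanish. By \eqref{4.3}, $d_j$
decreases by one and the other $d_l$ do not change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}{\rm (b)}]
Move each $\nu_l$ to $\wt\nu_l$ by $|\nu_l-\wt\nu_l|$ applications of Lemma
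\ref{LaDown} or Lemma \ref{LaUp}. The latter is not needed if $\ka_-=0$,
and definiteness is preserved at each step by Lemma \ref{LaAdm}. By
Proposition \ref{PnInv}(b), the composition is an admissible GBDT whose
inertia is given by the left-hand sides of \eqref{4.2}. To reach the
inertia $(\ka_+,\ka_-)$, compose it with the transformations given by
$A=0$, $\Pi_0=0$, $S_0=\pm1$, which do not change the system.
\end{proof}

Since $d_0$ is the number of the zero partial indices, Theorem \ref{Main}
yields the exact range of the deficiency indices.

\begin{Cy}\label{CyD}
Let the DCS be definite. The pairs $(\wt n_+,\wt n_-)$ produced by the
admissible GBDTs with the inertia $(\ka_+,\ka_-)$ are exactly the pairs
$(n_++\delta,\,n_-+\delta)$, where $\delta$ is an integer and
\[
-\min(\ka_-,n_+,n_-)\leq\delta\leq
\max\{t:\ 0\leq t\leq p-d_0,\ \nu_{d_0+1}+\dots+\nu_{d_0+t}\leq\ka_+\}.
\]
\end{Cy}

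\begin{Rk}
If $d=0$, then $\g_1=\wt\g_1=0$ for every admissible GBDT, so the last
statement of Theorem \ref{TmD}(b) applies. Indeed, suppose that $r$ and
$(z-i)r$ lie in $\cB_j$, $j\geq1$. By Lemma \ref{LaW}(c), $r$ differs from
an element of $\cB_{j-1}$ by $h/(z-i)$, where
$h\in\cN_j(i)=\cN_{j-1}(i)$. So $r\in\cB_{j-1}$. It follows that
$\g_j\leq\g_{j+1}$, and by \eqref{3.9} all $\g_j$ vanish. The same holds
for $\wt\g_j$ because $\wt d=0$.
\end{Rk}

\section{Appendix: Jacobi matrices}

Let $a_k$ and $b_k=b_k^*$ $(k\geq1)$ be $p\times p$ matrices with
$\det a_k\neq0$, and put $a_0=I_p$. The block Jacobi matrix $L$ acts on all
the sequences $u=\{u_k\}_{k\geq1}$ in $\BC^p$ by
\[
(Lu)_k=a_{k-1}^*u_{k-1}+b_ku_k+a_ku_{k+1}\qquad(u_0:=0).
\]
Denote by $n_\pm(L^t)=\dim\big(\ell^2\cap\ker(L^t\mp i)\big)$ the
deficiency indices of the operator $L^t$ defined on the finite sequences.
We call $L$ self-adjoint if $n_\pm(L)=0$.

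We recall the passage between $L$ and DCS \cite{SaL2}. Define $p\times m$
matrices by $U_0=[I_p\ \ 0]$, $U_1=[0\ \ -iI_p]$ and
\begin{equation}\label{5.1}
a_{k-1}^*U_{k-1}+b_kU_k+a_kU_{k+1}=0\qquad(k\geq1).
\end{equation}
By induction,
\begin{equation}\label{5.2}
U_kJU_k^*=0,\qquad ia_kU_{k+1}JU_k^*=I_p .
\end{equation}
So the matrices $H_k=U_k^*U_k$ satisfy \eqref{1.2} and $H_k+H_{k+1}>0$.

Conversely, let \eqref{1.2} hold and $H_k+H_{k+1}>0$ for all $k$. Then each
$H_k$ has rank $p$, so $H_k=U_k^*U_k$, where $\ker U_k$ is the range of
$JU_k^*$. After a constant $J$-unitary change of basis we may take $U_0$
and $U_1$ as above. The matrices $U_{k+1}JU_k^*$ are invertible, and
\eqref{5.2} defines $a_k$. Then
$(a_{k-1}^*U_{k-1}+a_kU_{k+1})JU_k^*=0$, which gives \eqref{5.1} with some
$b_k$. The relation $U_{k+1}JU_{k+1}^*=0$ forces $b_k=b_k^*$.

By Lemma \ref{LaAdm}, an admissible GBDT therefore takes $L$ into a block
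Jacobi matrix $\wt L$, as in the Appendix of \cite{Sa}. We assign to $L$
the numbers $n_\pm$, $\nu_l$ and $d$ of its DCS, and put
$\cH_j=\ell^2+L\ell^2+\dots+L^j\ell^2$.

\begin{Pn}\label{PnJ}
For non-real $\l$ and $j\geq 0$ we have
\begin{equation}\label{5.3}
\dim\big(\cH_j\cap\ker(L-\l)\big)=\dim\cN_j(\l)-p .
\end{equation}
In particular, $n_\pm(L)=n_\pm$. For all $t\geq1$,
\begin{equation}\label{5.4}
n_\pm(L^t)=\lceil t/2\rceil\,n_\pm+\lfloor t/2\rfloor\,n_\mp
+\sum_{l=d_0+1}^{d}(t-\nu_l)_+ .
\end{equation}
\end{Pn}
\begin{proof}
Put $u_k[r]=U_ky_{k-1}[r]=U_ky_k[r]$, so that
$\|u[r]\|_{\ell^2}=\|y[r]\|$. By \eqref{2.8}, \eqref{5.1} and \eqref{5.2},
we have $(Lu[r])_k=u_k[zr]$ for $k\geq2$, and also for $k=1$ if
$U_0y_0[r]=0$. The matrix $\col[U_1,U_2]$ is invertible. Hence the
sequences $u[h/(z-\l)]$, $h\in\BC^m$, are exactly the solutions of
$((L-\l)u)_k=0$ for $k\geq2$, and $\ker(L-\l)$ corresponds to
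$h\in\ker U_0$.

The adjoint of a symmetric operator minus a non-real $\l$ is onto, that is,
$\ell^2\subseteq(L-\l)\ell^2$. Therefore
\begin{equation}\label{5.5}
\cH_{j+1}=(L-\l)\cH_j .
\end{equation}
We claim that $r\in\cB_j$ if and only if $u[r]\in\cH_j$. The direct
implication follows from the first paragraph. For the converse we use
induction on $j$. If $u[r]=(L-\l)g$ with $g\in\cH_{j-1}$, then
$g=u[(r+h)/(z-\l)]$ for some $h$. So $(r+h)/(z-\l)\in\cB_{j-1}$ and
$r\in\cB_j$.

The subspace $\ker U_0$ is $J$-neutral, so by Lemma \ref{LaW}(b) it is
complementary to $\cL(\l)\subseteq\cN_j(\l)$. This proves \eqref{5.3}.

Let $\l_0,\dots,\l_{t-1}$ be the roots of $z^t\mp i$. Exactly
$\lceil t/2\rceil$ of them lie in the half-plane of $\pm i$, and the rest
lie in the other one. By \eqref{5.5}, the map $L^t\mp i$ on $\ell^2$ is the
composition of the surjections $L-\l_j:\cH_j\to\cH_{j+1}$. So the dimension
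of its kernel is $\sum_{j<t}(\dim\cN_j(\l_j)-p)$. The deficiency numbers of
$L$ are constant in each half-plane, and \eqref{4.1} gives \eqref{5.4}.
\end{proof}

\begin{Rk}
By \eqref{5.5} and the Riesz theorem, $u\in\cH_j$ if and only if the
functional $f\mapsto\langle f,u\rangle$ on the finite sequences is bounded
in the norm $\|(L+i)^jf\|$. Let $\tau$ be an orthogonality measure of $L$.
Then \eqref{5.3} counts the point evaluations at $\ov\l$ that are bounded
on the polynomials in $L^2((1+x^2)^j\tau)$. In particular, for $p=1$ and
determinate $\tau$, the number $\nu_1-1$ is the Berg-Dur\'an index of
$\tau$.
\end{Rk}

In the next proof we use two known facts. By Kogan's theorem \cite{Ko},
$n_+(L)=p$ if and only if $n_-(L)=p$. By Dyukarev's theorem
\cite{Dy1,Dy2}, the pair $(p,p)$ and every pair with $0\leq n_\pm\leq p-1$
are the deficiency indices of some Jacobi matrix with $p\times p$ blocks.

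\begin{Tm}\label{TmJ}
{\rm (a)} Let $L$ be self-adjoint. All its admissible GBDTs of order $n$
are self-adjoint if and only if $n_\pm(L^{n+1})=0$. If this condition
fails, self-adjointness is destroyed by some GBDT of order $n$ with
$S_0>0$.

{\rm (b)} If $n_+=n_-=q>0$, then $L$ is taken into a self-adjoint matrix by
some admissible GBDT of order $q$, and by none of a smaller order. If
$n_+\neq n_-$, then no admissible GBDT of $L$ is self-adjoint.

{\rm (c)} Let $\chi$ be an integer, let $0\leq d\leq p$, and let
$0\leq\nu_1\leq\dots\leq\nu_d$ be integers. A Jacobi matrix with
$p\times p$ blocks, with $n_+-n_-=\chi$ and with exactly these finite
partial indices exists if and only if $\chi=0$ or $|\chi|+d\leq p-1$.
\end{Tm}
\begin{proof}
(a) By \eqref{5.4}, the condition $n_\pm(L^{n+1})=0$ means that $\nu_1>n$.
Apply Corollary \ref{CyD}. Statement (b) follows from the same corollary.

(c) By Theorem \ref{Main}, all the finite partial indices of a given matrix
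can be made zero. The resulting matrix has $\min(n_+,n_-)=d$ and
$\max(n_+,n_-)=d+|\chi|$. So the condition is necessary by Kogan's theorem.

Conversely, put $p'=d$ if $\chi=0$, and $p'=d+|\chi|+1$ otherwise. If
$p'>0$, Dyukarev's theorem gives a matrix with $p'\times p'$ blocks such
that $\min(n_+,n_-)=d$ and $n_+-n_-=\chi$. It has exactly $d$ finite
partial indices; for $\chi\neq0$ this follows from the necessity just
proved. Take its direct sum with a bounded Jacobi matrix with blocks of
size $p-p'$. For the bounded summand $\cH_j=\ell^2$, so by \eqref{5.3} it
changes neither $n_\pm$ nor the finite partial indices. Finally, Theorem
\ref{Main}(b) moves these indices from zero to the prescribed values.
\end{proof}

For $p=1$ and real point masses, statement (a) is essentially due to Berg
and Dur\'an \cite{BD1,BD3}, and the first part of (b) to Berg and
Christensen \cite{BC}. Statement (c) and formula \eqref{5.4} describe all
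possible deficiency indices of the powers of a block Jacobi matrix, as
\cite{Ka,Re} do for real differential expressions.

The Weyl functions that are not obtained from the initial ones appear
already for discrete Schr\"odinger operators.

\begin{Ee}
Let $a_k=I_p$ and $b_k=\beta_kI_p$, where $\beta_k=2^{3^k}$. The matrix $L$
is a bounded perturbation of a diagonal one, so it is self-adjoint. For any
$\l\in\BC$, a solution of $Lu=\l u$ satisfies
\[
|u_k|\leq C\prod_{l<k}(\beta_l+|\l|+1)\leq C'\beta_k^{1/2}.
\]
Hence $g=\{u_k/\beta_k\}\in\ell^2$. Moreover, $u-Lg\in\ell^2$, and so
$u\in\cH_1$. Thus $\nu_1=\dots=\nu_p=1$. By Corollary \ref{CyD}, some GBDT
of order $p$ with $S_0>0$ gives $\wt n_\pm=p$.

For $p=1$, take any real $A$ that is not an eigenvalue of $L$, any nonzero
$\Phi_0\in\ker U_0$ and any $S_0>0$. Then $\phi\in\cB_1\setminus\cB_0$, so
$\g_1=1$ and $\wt n_\pm=1$ by Theorem \ref{TmD}. In other words, the
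insertion of any one new eigenvalue takes this matrix from the limit point
case to the limit circle case.
\end{Ee}

\end{document}
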